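\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Mlt}{Mlt}
\DeclareMathOperator{\Atp}{Atp}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Int}{int}
\newcommand{\ld}{\backslash}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Locally compact Moufang loops]{The structure of locally compact Moufang loops:
Lie quotients and autotopism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gleason and Yamabe proved that a connected locally compact group becomes a Lie group after
dividing by a compact normal subgroup. We prove the same for Moufang loops, with no assumption on
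dimension, local connectedness or invariant measures. Every connected locally compact Moufang loop
has a largest compact normal subloop, and the quotient is real analytic. Every locally compact
Moufang loop has an open subloop that is analytic modulo a compact normal subloop.

We also show that a connected locally compact Moufang loop is analytic if and only if it has no
small normal subloops. We do not prove that the compact kernel can always be made arbitrarily small,
but for connected loops we reduce that question to the compact case. The main tool applies to all
loops: if a compactly generated locally compact loop has no small normal subloops, then its
autotopism group is locally compact.
\end{abstract}

\keywords{Moufang loop, Hilbert's fifth problem, Gleason--Yamabe theorem, autotopism, inverse limit.}
\subjclass[2020]{Primary 22A30; Secondary 20N05, 22D05.}

\maketitle
\tableofcontents

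\section{Introduction}\label{sc:intro}

The solution of Hilbert's fifth problem describes all locally compact groups in terms of Lie groups
and compact groups. Its final form is the following theorem; see also \cite[Chapter IV]{MZ55}.
All spaces in this paper are Hausdorff.

\begin{thm}[Gleason \cite{G52}, Yamabe \cite{Y53}]\label{th:GY}
Every locally compact group has an open subgroup $\Gamma$ with the following property. Each
neighbourhood of the identity contains a compact normal subgroup $K$ of $\Gamma$ such that
$\Gamma/K$ is a Lie group.
\end{thm}

Moufang loops are the nonassociative structures closest to groups. The basic examples are the unit
sphere of the octonions and its non-compact split and complex forms. Analytic Moufang loops have a
full Lie theory, begun by Mal'cev \cite{M55} and developed by Kuz'min \cite{K71} and Kerdman
\cite{K79}. The problem of extending the theory of locally compact groups to Moufang loops has
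accompanied this subject for a long time; for background see Hofmann and Strambach \cite{HS90} and
Nagy and Strambach \cite{NS02}. In this paper we construct Lie quotients with compact kernel for
arbitrary locally compact Moufang loops.

\subsection{Topological loops}

A {\bf loop} is a set $Q$ with a multiplication and an identity element $e$ such that the
translations $L_x\colon y\mapsto xy$ and $R_x\colon y\mapsto yx$ are bijective. We write
$x\ld y=L_x^{-1}(y)$ and $y/x=R_x^{-1}(y)$. The translations generate the {\bf multiplication
group} $\Mlt(Q)$. A {\bf subloop} is a non-empty subset closed under the three operations, and it
is {\bf normal} if it is the kernel of a homomorphism. A loop is {\bf Moufang} if it satisfies
\[
(xy)(zx)=(x(yz))x .
\]

In a {\bf topological loop} the three operations are continuous. We call it a {\bf Lie loop} if it
has a compatible real analytic manifold structure for which they are analytic. It is {\bf compactly
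generated} if some compact set lies in no proper subloop. We say that $Q$ has {\bf no small normal
subloops} if some neighbourhood of $e$ contains no normal subloop other than $\{e\}$.

\subsection{Lie quotients}

Our main results are the following three theorems.

\begin{thm}\label{th:connected}
Let $Q$ be a connected locally compact Moufang loop. Then $Q$ has a largest compact normal subloop
$R$, and $Q/R$ is a Lie loop.
\end{thm}

We call $R$ the {\bf compact radical} of $Q$.

\begin{thm}\label{th:general}
Let $Q$ be a locally compact Moufang loop. Then there are an open subloop $Q'$ and a compact normal
subloop $N$ of $Q'$ such that $Q'/N$ is a Lie loop.
\end{thm}

\begin{thm}\label{th:criterion}
A connected locally compact Moufang loop is a Lie loop if and only if it has no small normal
subloops.
\end{thm}

In particular, a connected locally compact Moufang loop with no closed normal subloops except
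$\{e\}$ and itself is a Lie loop. This holds whether or not the loop is compact.

The earlier results known to us assume some additional regularity. Nagy \cite{N93} treats
differentiable Moufang loops. Hudson \cite{H63} studies loops with an invariant uniform structure.
Much of \cite{NS02} concerns loops whose translations are assumed to generate a Lie group or a
locally compact group. The recent Peter--Weyl theory for quasigroups of Inou\'e \cite{I26} likewise
assumes an invariant metric or a relatively compact multiplication group. The recently announced
proof of the Hilbert--Smith conjecture \cite{O26} concerns locally Euclidean spaces. Our loops may
have infinite dimension, and we do not use it.

\subsection{Inverse limits}

We call a locally compact loop {\bf pro-Lie} if every neighbourhood of $e$ contains a compact
normal subloop with Lie quotient. Such a loop is the inverse limit of these quotients.

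Theorems \ref{th:connected} and \ref{th:general} fall short of Theorem \ref{th:GY} in one respect:
they do not assert that the kernel can be chosen arbitrarily small. In particular, those two
theorems say nothing about compact loops. The next result shows that for connected loops the compact
case is all that remains. We write $M^\circ$ for the connected component of $e$ in $M$.

\begin{thm}\label{th:invlim}
Let $Q$ be a connected locally compact Moufang loop with compact radical $R$. If $R^\circ$ is
pro-Lie, for instance if it is a group, then $Q$ is pro-Lie.
\end{thm}

Thus all connected locally compact Moufang loops are pro-Lie if and only if the compact connected
ones are. We do not decide the latter question.

\subsection{Autotopisms}

The proof of Theorem \ref{th:GY} depends on convolution with respect to Haar measure. The usual
construction of that measure fails for loops, because a translate of a translate of a neighbourhood
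need not be a translate of it. One would like to apply Theorem \ref{th:GY} to $\Mlt(Q)$ instead.
However, words in the translations can be arbitrarily long, and there is no evident reason for this
group to lie in a locally compact one. We show that it does after dividing $Q$ by a compact normal
subloop, provided that $Q$ is compactly generated.

For a locally compact space $X$, we give $\Homeo(X)$ the topology in which $f_i\to f$ if
$f_i\to f$ and $f_i^{-1}\to f^{-1}$ in the compact-open topology. This is a topological group acting
continuously on $X$ \cite{A46}. An {\bf autotopism} of a locally compact loop $Q$ is a triple
$(\alpha,\beta,\gamma)\in\Homeo(Q)^3$ such that
\[
\alpha(x)\beta(y)=\gamma(xy)\qquad\text{for all }x,y\in Q .
\]
The autotopisms form a closed subgroup $\Atp(Q)$ of $\Homeo(Q)^3$. In a Moufang loop, every
translation is the third component of an autotopism. The following theorem does not need the Moufang
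identity.

\begin{thm}\label{th:atp}
Let $Q$ be a compactly generated locally compact loop with no small normal subloops. Then $\Atp(Q)$
is locally compact.
\end{thm}

Neither hypothesis can be dropped. The compact group $(\mathbb R/\mathbb Z)^{\mathbb N}$ and the
discrete group $\bigoplus_{\mathbb N}\mathbb Z/2$ both have the infinite symmetric group as a closed
group of automorphisms.

The idea of the proof is to take limits of graphs. The graphs of a net of autotopisms near the
identity accumulate on a subloop of a product of two loops. As in Goursat's lemma, a normal subloop
measures how far this limit is from being the graph of a bijection. That subloop is small, hence
trivial, and this forces the net to have a convergent subnet.

The closest earlier results to Theorem \ref{th:atp} are the local compactness theorems for
automorphism groups of compact projective planes, due to Grundh\"ofer \cite{Gr86}, and of connected
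locally compact double loops, due to B\"odi \cite{B93}. For groups, the relation between compact
normal subgroups and local compactness of automorphism groups is studied by Caprace and Monod
\cite[Appendix I]{CM11}.

In Section \ref{sc:quotients} we deduce Theorems \ref{th:connected}--\ref{th:criterion} from Theorem
\ref{th:atp}. We prove Theorem \ref{th:atp} in Section \ref{sc:atp}, using only the preliminaries of
Section \ref{sc:prelim}. Theorem \ref{th:invlim} is proved in Section \ref{sc:invlim}.

\section{Construction of Lie quotients}\label{sc:quotients}

\subsection{Preliminaries and definitions}\label{sc:prelim}

We use the following standard algebraic facts; see \cite[Chapters IV and VII]{Br58}.

An equivalence relation on a loop $Q$ that is invariant under $\Mlt(Q)$ is the partition into the
cosets $xN=Nx$ of a normal subloop $N$. The stabilizer of $e$ in $\Mlt(Q)$ is generated by the maps
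\begin{equation}\label{eq:inner}
L_{xy}^{-1}L_xL_y,\qquad R_{xy}^{-1}R_yR_x,\qquad L_x^{-1}R_x\qquad(x,y\in Q),
\end{equation}
and its elements are called {\bf inner mappings}. A subloop is normal if and only if it is invariant
under all inner mappings. If $M$ and $N$ are normal subloops, so is $MN$. The image of a normal
subloop under a surjective homomorphism is normal.

The {\bf centre} of $Q$ is the set of points fixed by all inner mappings. It is an abelian group,
and all of its subgroups are normal in $Q$. On the centre, $z\mapsto L_z$ is a homomorphism into the
centre of $\Mlt(Q)$.

A Moufang loop has two-sided inverses, with $L_{x^{-1}}=L_x^{-1}$ and $R_{x^{-1}}=R_x^{-1}$. Put
$P_x=L_xR_x=R_xL_x$. The defining identity says that
\begin{equation}\label{eq:middle}
L_{xy}=P_xL_yR_x^{-1},\qquad R_{yx}=P_xR_yL_x^{-1}.
\end{equation}
The equivalent identities $(xyx)z=x(y(xz))$ and $z(xyx)=((zx)y)x$ say that
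\begin{equation}\label{eq:atp}
\lambda_x=(P_x,L_x^{-1},L_x),\qquad \rho_x=(R_x^{-1},P_x,R_x)
\end{equation}
are autotopisms. In a locally compact loop, $L_x$ and $R_x$ depend continuously on $x$ as elements
of $\Homeo(Q)$. Hence so do $\lambda_x$ and $\rho_x$ in the Moufang case.

Next we collect some elementary topological facts.

\begin{lem}\label{lem:basic}
Let $Q$ be a locally compact loop.
\begin{enumerate}
\item A subloop containing a neighbourhood of $e$ is open and closed. In particular, if $Q$ is
connected then it is compactly generated and has no proper open subloop.
\item If $M$ is a normal subloop, so are $\overline M$ and $M^\circ$.
\item Every compact subloop $S$ contains a largest normal subloop of $Q$. It is compact, and we call
it the {\bf core} of $S$.
\item Suppose that $Q$ is connected and $M$ is a normal subloop. Then every subloop that is open and
closed in $M$ is normal in $Q$. If $M$ is totally disconnected, then it is central.
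\item If $Q$ is a Lie loop, then some neighbourhood of $e$ contains no subloop other than $\{e\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Such a subloop $S$ is open, since translations are homeomorphisms. If $x\in\overline S$, then
the neighbourhood $xS$ of $x$ meets $S$, so $x\in S/S=S$.

(2) Both sets are subloops by continuity. They are invariant under inner mappings, which are
homeomorphisms fixing $e$ and preserving $M$.

(3) The normal subloops of $Q$ contained in $S$ are closed under products, so their union is one of
them. It is closed by (2).

(4) The maps \eqref{eq:inner} and their inverses preserve $M$, depend continuously on
$(x,y)\in Q^2$, and are the identity when $x=y=e$. Hence they move each point of $M$ within its
connected component in $M$. Both claims follow.

(5) In a chart centred at $e$ we have $xx=2x+O(|x|^2)$. So repeated squaring takes every $x\ne e$
out of a fixed small ball.
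\end{proof}

\begin{lem}\label{lem:quotient}
Let $N$ be a compact normal subloop of a locally compact loop $Q$.
\begin{enumerate}
\item The quotient $Q/N$ is a locally compact loop, and $\pi\colon Q\to Q/N$ is open and proper.
Every open set containing $N$ contains the preimage of a neighbourhood of the identity.
\item Suppose that $O\supseteq N$ is open, and that every compact normal subloop of $Q$ contained in
$O$ lies in $N$. Then $Q/N$ has no small normal subloops.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\pi^{-1}(\pi(A))=AN$, so $\pi$ is open. The relation $x\ld y\in N$ is closed. Hence
$Q/N$ is Hausdorff and locally compact, and its operations are continuous. A compact subset of $Q/N$
lies in $\pi(A)$ for some compact $A$, so its preimage is a closed subset of the compact set $AN$.
Thus $\pi$ is proper. It is therefore closed, which gives the last claim.

(2) Choose a compact neighbourhood $W$ of the identity with $\pi^{-1}(W)\subseteq O$. If
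$M\subseteq W$ is a normal subloop, then $\pi^{-1}(\overline M)$ is a compact normal subloop
contained in $O$. So $M$ is trivial.
\end{proof}

The Lie loops we construct come with a Lie group containing their translations.

\begin{dfn}
A {\bf Lie envelope} of a locally compact loop $Q$ is a $\sigma$-compact Lie group $G$ acting
continuously and faithfully on $Q$, with the following properties. The translations of $Q$ belong to
$G$ and generate a dense subgroup, and the maps $x\mapsto L_x$ and $x\mapsto R_x$ from $Q$ to $G$
are continuous.
\end{dfn}

Our main theorems rest on Theorem \ref{th:atp} and the next three propositions.

\begin{prp}\label{prp:remove}
Every locally compact loop $Q$ has a compact normal subloop $N$ such that $Q/N$ has no small normal
subloops.
\end{prp}

\begin{prp}\label{prp:envelope}
Let $Q$ be a locally compact Moufang loop such that $\Atp(Q)$ is locally compact. Then $Q$ has an
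open subloop $Q'$ with the following property. Every neighbourhood of $e$ contains a compact normal
subloop $N$ of $Q'$ such that $Q'/N$ has a Lie envelope.
\end{prp}

\begin{prp}\label{prp:analytic}
A locally compact loop with a Lie envelope is a Lie loop.
\end{prp}

Before proving them, we show how they give two of the theorems.

\begin{proof}[Proof of Theorem \ref{th:criterion}]
The condition is necessary by Lemma \ref{lem:basic}(5). Conversely, let $Q$ be connected with no
small normal subloops. It is compactly generated, so $\Atp(Q)$ is locally compact by Theorem
\ref{th:atp}. In Proposition \ref{prp:envelope} we must have $Q'=Q$, and we have $N=\{e\}$ if the
neighbourhood is small enough. Hence $Q$ has a Lie envelope, and Proposition \ref{prp:analytic}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Let $Q_0$ be the open subloop generated by a compact neighbourhood of $e$. By Proposition
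\ref{prp:remove} there is a compact normal subloop $N_0$ of $Q_0$ such that $Q_1=Q_0/N_0$ has no
small normal subloops. The loop $Q_1$ is compactly generated, so $\Atp(Q_1)$ is locally compact by
Theorem \ref{th:atp}. Propositions \ref{prp:envelope} and \ref{prp:analytic} give an open subloop
$Q_1'$ of $Q_1$ and a compact normal subloop $N_1$ of $Q_1'$ with Lie quotient. Let $Q'$ and $N$ be
their preimages in $Q_0$. By Lemma \ref{lem:quotient}, $N$ is compact and $Q'/N\cong Q_1'/N_1$.
\end{proof}

\subsection{Removing small normal subloops}

For a locally compact loop $Q$, let $R_0$ be the union of all compact normal subloops, and let
$R=\overline{R_0}$. The union is directed, because a product of two compact normal subloops is
another one. Hence $R$ is a closed normal subloop. The next lemma adapts a covering argument that is
familiar for groups.

\begin{lem}\label{lem:compactopen}
The loop $R$ has a subloop $S$ that is compact and open in $R$.
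\end{lem}

\begin{proof}
We work inside $R$. Let $U$ be a compact neighbourhood of $e$ in $R$, and let $D$ be the compact set
of all elements $uv$, $u\ld v$ and $u/v$ with $u,v\in U$.

For $d\in D$, the set of $f\in R$ with $f\ld d\in\Int U$ is open and contains $d$, so it meets
$R_0$. Thus the open sets $f\Int U$ with $f\in R_0$ cover $D$. Finitely many of them suffice, and
the corresponding elements $f$ lie in a single compact normal subloop $M$ of $Q$. Then
$D\subseteq MU$. This says that the image of $U$ in $R/M$ is closed under the three operations. Its
preimage $S=MU$ is a compact subloop, and it is open in $R$ by Lemma \ref{lem:basic}(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:remove}]
Let $S$ be given by Lemma \ref{lem:compactopen}, and let $N$ be its core in $Q$. Choose an open set
$O\subseteq Q$ with $O\cap R=S$. A compact normal subloop of $Q$ contained in $O$ lies in $R$, hence
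in $S$, hence in $N$. Now apply Lemma \ref{lem:quotient}(2).
\end{proof}

\subsection{Lie envelopes}

\begin{proof}[Proof of Proposition \ref{prp:envelope}]
We let $\Atp(Q)$ act on $Q$ through its third component. Let $\Gamma_1$ be the open subgroup of
$\Atp(Q)$ provided by Theorem \ref{th:GY}. Choose a compact neighbourhood $D$ of $e$ such that
$\lambda_x,\rho_x\in\Gamma_1$ for all $x\in D$. Let $Q'$ be the subloop generated by $D$, which is
open and closed. Let $\Gamma\le\Gamma_1$ be the closed subgroup generated by the $\lambda_x$ and
$\rho_x$ with $x\in D$. It is $\sigma$-compact, being a closed subgroup of a compactly generated
open subgroup. It preserves $Q'$, since its generators do and $Q'$ is closed.

Consider the set of $x\in Q$ for which both $L_x$ and $R_x$ are induced by elements of $\Gamma$. It
contains $D$ and is closed under inverses. It is closed under products by \eqref{eq:middle}. Hence
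it contains $Q'$. In particular, $\Gamma$ induces every element of $\Mlt(Q')$.

Let $U$ be a neighbourhood of $e$. By Theorem \ref{th:GY} there is a compact normal subgroup $K_1$
of $\Gamma_1$ such that $\Gamma_1/K_1$ is a Lie group and the orbit $K_1.e$ lies in $U$. Put
$K=K_1\cap\Gamma$. The map $\Gamma\to\Gamma_1/K_1$ is proper, so it identifies $\Gamma/K$ with a
closed subgroup of a Lie group. Thus $\Gamma/K$ is a $\sigma$-compact Lie group.

Since $K$ is normal in $\Gamma$, the partition of $Q'$ into $K$-orbits is invariant under $\Gamma$,
and hence under $\Mlt(Q')$. So these orbits are the cosets of a normal subloop $N=K.e$ of $Q'$. This
subloop is compact and lies in $U$.

The group $\Gamma/K$ acts continuously on $Q'/N$. Let $G$ be its quotient by the kernel of this
action. Then $G$ is a $\sigma$-compact Lie group acting faithfully, and the translations of $Q'/N$
belong to $G$ and generate a dense subgroup. The two maps $Q'\to G$ that send $x$ to left and to
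right translation by $xN$ are continuous on $\Int D$, where they are induced by $\lambda_x$ and
$\rho_x$. Using \eqref{eq:middle} with $x$ fixed and $y$ near $e$, we see that they are continuous
everywhere. They therefore descend to continuous maps on $Q'/N$, and $G$ is a Lie envelope.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:analytic}]
Let $G$ be a Lie envelope of $Q$. It is $\sigma$-compact and acts transitively on a locally compact
space, so the orbit map $G/G_e\to Q$ is a homeomorphism. We use it to give $Q$ an analytic
structure. Then the action $G\times Q\to Q$ is analytic, and in particular each translation of $Q$
is analytic.

Choose points $y_1,\dots,y_k\in Q$ whose common stabilizer $H$ has the least possible dimension.
Adding a further point does not lower this dimension, so $H^\circ$ fixes every point of $Q$. The
action is faithful, so $H$ is discrete. Therefore
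\[
\Psi\colon G\to Q^k,\qquad \Psi(g)=(g.y_1,\dots,g.y_k)
\]
is an analytic immersion. The map $x\mapsto L_x$ from $Q$ to $G$ is continuous, and
\[
\Psi(L_x)=(R_{y_1}(x),\dots,R_{y_k}(x))
\]
is analytic in $x$. An analytic immersion has local analytic left inverses, so $x\mapsto L_x$ is
analytic. By symmetry, so is $x\mapsto R_x$. It follows that $xy=L_x.y$, $x\ld y=L_x^{-1}.y$ and
$y/x=R_x^{-1}.y$ are analytic in $(x,y)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:connected}}

Let $Q$ be a connected locally compact Moufang loop, and let $R_0$, $R$ and $S$ be as in Lemma
\ref{lem:compactopen}. We show that $R$ is compact.

By Lemma \ref{lem:basic}(4), $S$ is normal in $Q$, so it equals its own core. The proof of
Proposition \ref{prp:remove} shows that $Q/S$ has no small normal subloops. The proof of Theorem
\ref{th:criterion} then shows that $Q/S$ has a Lie envelope $G$. The group $G$ is connected, because
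the translations lie in its identity component and generate a dense subgroup.

The normal subloop $R/S$ of $Q/S$ is closed and discrete, so it is central by Lemma
\ref{lem:basic}(4). The image of $R_0$ is dense in $R/S$ and therefore equal to it. Hence $R/S$ is a
union of finite subgroups. Consequently, for each $z\in R/S$ the translation $L_z$ is an element of
finite order in the centre of $G$.

The centre of a connected Lie group is a product of a vector group, a torus and a finitely generated
discrete abelian group (see \cite[Chapter XVI]{Ho65}). So its elements of finite order lie in a
compact subgroup $T$. The closed set $R/S$ is contained in the $T$-orbit of the identity, and hence
is compact. By Lemma \ref{lem:quotient}(1), $R$ is compact.

By its definition, $R$ is then the largest compact normal subloop of $Q$. Lemma
\ref{lem:quotient}(2) with $O=Q$ shows that $Q/R$ has no small normal subloops. It is a Lie loop by
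Theorem \ref{th:criterion}. \qed

\section{Local compactness of autotopism groups}\label{sc:atp}

We now prove Theorem \ref{th:atp}. Throughout this section $Q$ is a compactly generated locally
compact loop, and $W$ is a neighbourhood of $e$ containing no non-trivial normal subloop.

Fix a compact set $C$ whose interior contains $e$ and generates $Q$. Fix a compact neighbourhood $V$
of $e$ such that
\begin{equation}\label{eq:V}
VV\subseteq\Int C,\qquad (VV)V\subseteq W .
\end{equation}
Let $\mathcal A$ be the set of autotopisms $t=(\alpha,\beta,\gamma)$ such that both $t$ and $t^{-1}$
satisfy
\begin{equation}\label{eq:near}
\alpha(e)\in V,\qquad \beta(e)\in V,\qquad x\ld\gamma(x)\in V\quad\text{for all }x\in C .
\end{equation}
The set $\mathcal A$ is closed and symmetric. It is a neighbourhood of the identity in $\Atp(Q)$,
because $C$ is compact. So it suffices to prove the following.

\begin{prp}\label{prp:compact}
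The set $\mathcal A$ is compact.
\end{prp}

Let $t_i=(\alpha_i,\beta_i,\gamma_i)$, $i\in I$, be a family in $\mathcal A$, and let $\omega$ be an
ultrafilter on $I$. We must show that the family converges along $\omega$. All limits below are
taken along $\omega$, and ``for most $i$'' means for all $i$ in some member of $\omega$.

\subsection{The limit of the graphs}

For $a,b\in Q$, let $Q_{a,b}$ be the space $Q$ with the multiplication
\[
u\circ v=(u/b)(a\ld v).
\]
This is a loop with identity $ab$. The equation $u\circ v=w$ is solved by $v=a((u/b)\ld w)$ and by
$u=(w/(a\ld v))b$. So the three operations of $Q_{a,b}$ are jointly continuous in their arguments
and in $(a,b)$.

Put $a_i=\alpha_i(e)$ and $b_i=\beta_i(e)$. Setting one variable equal to $e$ in the definition of
an autotopism gives
\begin{equation}\label{eq:recover}
\alpha_i=R_{b_i}^{-1}\gamma_i,\qquad \beta_i=L_{a_i}^{-1}\gamma_i .
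\end{equation}
Hence $\gamma_i$ is an isomorphism from $Q$ onto $Q_{a_i,b_i}$. Since $V$ is compact, the limits
$a=\lim a_i$ and $b=\lim b_i$ exist and lie in $V$.

\begin{dfn}
The {\bf limit relation} $E\subseteq Q\times Q$ consists of the pairs $(x,z)$ with the following
property. For all neighbourhoods $O$ of $x$ and $O'$ of $z$, the set $\gamma_i(O)$ meets $O'$ for
most $i$.
\end{dfn}

The family $t_i^{-1}$ also lies in $\mathcal A$, and its limit relation is the transpose of $E$.

\begin{lem}\label{lem:subloop}
The relation $E$ is a subloop of $Q\times Q_{a,b}$, and its projection to the first factor is
surjective.
\end{lem}

\begin{proof}
We have $(e,ab)\in E$, since $\gamma_i(e)=a_ib_i$. Let $(x_1,z_1),(x_2,z_2)\in E$. Let $*$ be one of
the three operations of $Q$, and let $*_i$ and $*'$ be the corresponding operations of $Q_{a_i,b_i}$
and $Q_{a,b}$. Take neighbourhoods $O$ of $x_1*x_2$ and $O'$ of $z_1*'z_2$. By joint continuity
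there are neighbourhoods $O_j$ of $x_j$ and $O_j'$ of $z_j$ such that $O_1*O_2\subseteq O$, and such
that $O_1'*_iO_2'\subseteq O'$ for most $i$.

For most $i$ there are points $y_j\in O_j$ with $\gamma_i(y_j)\in O_j'$ for $j=1,2$. Then
$y_1*y_2\in O$ and
\[
\gamma_i(y_1*y_2)=\gamma_i(y_1)*_i\gamma_i(y_2)\in O' .
\]
Thus $(x_1*x_2,z_1*'z_2)\in E$, and $E$ is a subloop.

If $x\in C$, the points $\gamma_i(x)$ lie in the compact set $xV$. They have a limit $z$, and
$(x,z)\in E$. So the first projection of $E$ is a subloop containing $C$, and it equals $Q$.
\end{proof}

The hypothesis on normal subloops is used in the next lemma only.

\begin{lem}\label{lem:graph}
The relation $E$ is the graph of an isomorphism of abstract loops $\gamma\colon Q\to Q_{a,b}$.
\end{lem}

\begin{proof}
Let $M=\{x\in Q:(x,ab)\in E\}$. The set $M\times\{ab\}$ is the kernel of the second projection
$E\to Q_{a,b}$, so it is normal in $E$. The first projection is surjective, so $M$ is normal in $Q$.

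We claim that $M\subseteq W$. Let $x\in M$. By \eqref{eq:V} we have $ab\in\Int C$. So for any
neighbourhoods $O$ of $x$ and $O'\subseteq C$ of $ab$, there are an index $i$ and a point $z\in O'$
with $\gamma_i^{-1}(z)\in O$. Condition \eqref{eq:near} for $t_i^{-1}$ gives
$z\ld\gamma_i^{-1}(z)\in V$. As $V$ is closed, it follows that $(ab)\ld x\in V$. Hence
$x\in(VV)V\subseteq W$, as claimed.

By the choice of $W$, we have $M=\{e\}$. If $(x,z)$ and $(x',z)$ lie in $E$, then dividing one by
the other gives $(x\ld x',ab)\in E$, so $x=x'$.

We have shown that each $x$ is related to at least one $z$, and each $z$ to at most one $x$.
Applying this to the family $t_i^{-1}$ gives the same statements with the roles exchanged. So $E$ is
the graph of a bijection, which is an isomorphism because $E$ is a subloop.
\end{proof}

\subsection{Proof of Proposition \ref{prp:compact}}

Call $x\in Q$ {\bf good} if for every neighbourhood $O'$ of $\gamma(x)$ there is a neighbourhood $O$
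of $x$ such that $\gamma_i(O)\subseteq O'$ for most $i$.

\begin{lem}\label{lem:good}
Every point of $Q$ is good.
\end{lem}

\begin{proof}
First let $x\in\Int C$, and let $O'$ be an open neighbourhood of $\gamma(x)$. Let $B$ be the compact
set of points of $CV$ that are not in $O'$. For $z\in B$ we have $(x,z)\notin E$ by Lemma
\ref{lem:graph}. Since $\omega$ is an ultrafilter, there are open neighbourhoods $O_z$ of $x$ and
$O_z'$ of $z$ such that $\gamma_i(O_z)$ is disjoint from $O_z'$ for most $i$. Cover $B$ by finitely
many of the sets $O_z'$, and let $O$ be the intersection of $\Int C$ with the corresponding sets
$O_z$. By \eqref{eq:near} we have $\gamma_i(O)\subseteq CV$, and this image avoids $B$ for most $i$.
So $x$ is good.

Now let $x_1$ and $x_2$ be good, and let $*$, $*_i$ and $*'$ be as in the proof of Lemma
\ref{lem:subloop}. Let $O'$ be a neighbourhood of $\gamma(x_1*x_2)=\gamma(x_1)*'\gamma(x_2)$. By
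joint continuity and the goodness of $x_1$ and $x_2$, there are neighbourhoods $O_j$ of $x_j$ such
that
\[
\gamma_i(O_1*O_2)=\gamma_i(O_1)*_i\gamma_i(O_2)\subseteq O'
\]
for most $i$. The set $O_1*O_2$ is a neighbourhood of $x_1*x_2$. Indeed, depending on the operation,
it contains $L_{x_1}(O_2)$, $L_{x_1}^{-1}(O_2)$ or $R_{x_2}^{-1}(O_1)$. So $x_1*x_2$ is good.

Thus the good points form a subloop containing $\Int C$, and this subloop is $Q$.
\end{proof}

By Lemma \ref{lem:good}, $\gamma_i\to\gamma$ pointwise. If $O'$ is a closed neighbourhood of
$\gamma(x)$ and $O$ is as in the definition of a good point, then $\gamma(O)\subseteq O'$. Hence
$\gamma$ is continuous.

Suppose that $A$ is compact, $O'$ is open and $\gamma(A)\subseteq O'$. Each point of $A$ has a
neighbourhood that is mapped into $O'$ by most $\gamma_i$, and finitely many of these cover $A$. So
$\gamma_i(A)\subseteq O'$ for most $i$. This is convergence in the compact-open topology.

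The same argument for the family $t_i^{-1}$ shows that $\gamma^{-1}$ is continuous and that
$\gamma_i^{-1}\to\gamma^{-1}$. Hence $\gamma_i\to\gamma$ in $\Homeo(Q)$. By \eqref{eq:recover},
\[
t_i\to(R_b^{-1}\gamma,\;L_a^{-1}\gamma,\;\gamma)
\]
in $\Homeo(Q)^3$, and the limit lies in the closed set $\mathcal A$. This proves Proposition
\ref{prp:compact}, and with it Theorem \ref{th:atp}. \qed

\section{Inverse limits of Lie loops}\label{sc:invlim}

It remains to prove Theorem \ref{th:invlim}. Let $Q$ be a connected locally compact Moufang loop
with compact radical $R$, and suppose that $K=R^\circ$ is pro-Lie. This hypothesis holds when $K$ is
a group, by Theorem \ref{th:GY}. Note that $K$ is normal in $Q$ by Lemma \ref{lem:basic}(2).

Fix an open neighbourhood $U$ of $e$. We construct the required kernel in two steps. The first makes
all small normal subloops central, and the second removes them.

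\begin{lem}\label{lem:central}
There are a compact normal subloop $N_1$ of $Q$ and an open neighbourhood $W$ of the identity in
$Q_1=Q/N_1$ with the following properties. The preimage of $W$ lies in $U$, and every compact normal
subloop of $Q_1$ contained in $W$ is central.
\end{lem}

\begin{proof}
Choose a compact normal subloop $K_1\subseteq U$ of $K$ such that $K/K_1$ is a Lie loop. Let $N_1$
be the core of $K_1$ in $Q$.

We apply Lemma \ref{lem:basic}(5) to the Lie loops $Q/R$ and $K/K_1$. The first gives an open set
$O_1\supseteq R$ such that every subloop contained in $O_1$ lies in $R$. The second gives an open
set $O_2\supseteq K_1$ of $Q$ such that every subloop contained in $K\cap O_2$ lies in $K_1$. By
Lemma \ref{lem:quotient}(1) we may choose $W$ with preimage inside $U\cap O_1\cap O_2$.

Let $M/N_1$ be a compact normal subloop of $Q_1$ contained in $W$. Then $M\subseteq R$ and
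$M\cap K\subseteq K_1$. Since $M\cap K$ is normal in $Q$ and contains $N_1$, it equals $N_1$. Hence
$M/N_1$ maps continuously and injectively into $R/K$. The latter is the space of connected
components of the compact space $R$, so it is totally disconnected. Therefore $M/N_1$ is totally
disconnected, and it is central by Lemma \ref{lem:basic}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:invlim}]
Let $Q_1$ and $W$ be as in Lemma \ref{lem:central}. The centre $Z$ of $Q_1$ is closed, so it is a
locally compact abelian group. By Theorem \ref{th:GY} it has a compact subgroup $Z_1\subseteq W$
such that $Z/Z_1$ has no small subgroups. So there is an open set $O$ of $Q_1$ with
$Z_1\subseteq O\subseteq W$, such that every subgroup of $Z$ contained in $O$ lies in $Z_1$.

The subgroup $Z_1$ is normal in $Q_1$. Every compact normal subloop of $Q_1$ contained in $O$ is
central, and therefore lies in $Z_1$. By Lemma \ref{lem:quotient}(2), $Q_1/Z_1$ has no small normal
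subloops. It is a Lie loop by Theorem \ref{th:criterion}. The preimage of $Z_1$ in $Q$ is thus a
compact normal subloop contained in $U$ with Lie quotient.
\end{proof}

\end{document}
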